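\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{{\bf Proof:\ }}{\hfill$\Box$\medskip}
\newcommand{\op}[1]{\mbox{\tt #1}}
\newcommand{\IN}{\mathit{in}}
\newcommand{\OUT}{\mathit{out}}

\begin{document}
\title{Fibonacci Heaps with Silent Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Deletion is the only operation on a Fibonacci heap that takes more than constant amortized time. We show that it too can take constant time if it is \emph{silent}, that is, if it does not say which item it deleted. The logarithmic cost moves to the operations that look at the heap, and it is shared among all deletions since the previous look. Our heap does any $N$ operations, of which $d$ are deletions and $k$ are looks, in $O(N+d\log k)$ time, which is optimal. This bound was known only for heaps with neither meld nor decrease-key. Our main tool is a deterministic algorithm that finds the outcome of any given sequence of insertions, melds, and deletions in linear time. It also yields linear-time algorithms for laminar matroids and for unweighted $L_1$ isotonic regression on trees. Finally, it yields an optimal $O(n\log(B/n))$-time algorithm for convex resource allocation under tree constraints, removing a factor of $\log n$ from Hochbaum's bound of 1994.
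\end{abstract}

\section{Introduction}\label{sec:intro}

A \emph{heap} holds a set of items with keys that can be compared. We divide the heap operations into two kinds. The \emph{updates} change a heap and reveal nothing about its contents:

\begin{description}
\item[\op{make-heap}$()$:] Create a heap with no items.
\item[\op{insert}$(x,H)$:] Add the new item $x$ to $H$.
\item[\op{meld}$(H_1,H_2)$:] Replace two heaps by their union.
\item[\op{delete-min}$(H)$:] Remove the smallest item from the non-empty heap $H$.
\item[\op{decrease-key}$(x,v,H)$:] Lower to $v$ the key of $x$, which must be in $H$.
\item[\op{delete}$(x,H)$:] Remove $x$, which must be in $H$.
\end{description}
The \emph{observations} look at a heap:
\begin{description}
\item[\op{find-min}$(H)$:] Return the smallest item in $H$, if there is one.
\item[\op{report}$(H)$:] List, in any order, the items not yet reported that have been removed from $H$ or from heaps melded into it.
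\end{description}
We break ties between keys by a fixed order on the items. We write $\log x$ for $\log_2\max\{x,2\}$.

The Fibonacci heap of Fredman and Tarjan \cite{FT87} takes $O(\log n)$ amortized time per deletion from an $n$-item heap and $O(1)$ amortized time per other operation. The logarithm is usually justified by noting that a heap can sort. But sorting needs an observation after every deletion. Berendsohn, Gorbachev, and Kozma \cite{BGK26} recently showed that deletions are cheaper if observations are rare. Their \emph{sync heap} does $N$ operations, including $d$ deletions and $k$ observations, in $O(N+d\log k)$ time, and they proved this optimal. They also credit G\"orgens with an independent solution of a scheduling problem that amounts to the case $k=1$. The only updates of a sync heap are \op{insert} and \op{delete-min}. Its authors asked about \op{meld} and \op{decrease-key}, which they expected to need new ideas.

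Two other results are related. Sandlund and Zhang \cite{SZ22} extract the $t$ smallest items of a Fibonacci heap in $O(t\log(n/t))$ amortized time, but these deletions must be consecutive. Kaplan, Zamir, and Zwick \cite{KZZ15} trade the cost of \op{delete} against that of \op{find-min}, but their deleted items are named by the user.

We obtain three results.
\begin{enumerate}
\item We give a heap that supports all six updates in $O(1)$ amortized time. An observation takes $O(1+t\log(n/t))$ amortized time if the heap has $n$ items and has undergone $t$ deletions that no earlier observation has accounted for. The total is $O(N+d\log k)$.
\item We find the outcome of any given sequence of insertions, melds, and minimum deletions in linear time. The algorithm of \cite{BGK26} for sequences without melds uses soft heaps. Ours uses only the sorting of sets of constant size, and recursion.
\item We solve separable convex resource allocation with $n$ variables, budget $B$, and tree constraints in $O(n\log(B/n))$ time. The best bound we know of is Hochbaum's $O(n\log n\log(B/n))$ \cite{Hoc94}. Ours matches the lower bound of Frederickson and Johnson \cite{FJ82}, which holds even without the tree constraints.
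\end{enumerate}
All our algorithms are deterministic and use keys only in comparisons.

One limitation should be stated at the outset. Our \op{decrease-key} and \op{delete} keep their usual requirement that the item be in the heap. A user who cannot vouch for this must do a \op{report} first. We do not obtain constant time for a \op{decrease-key} that may be applied to an item already silently deleted.

Section~\ref{sec:histories} represents operation sequences as trees, and Section~\ref{sec:evaluate} evaluates such trees in linear time. Section~\ref{sec:heap} describes our heap, and Section~\ref{sec:analysis} analyzes it. Section~\ref{sec:sorted} treats inputs given as sorted arrays. Section~\ref{sec:applications} gives applications, and Section~\ref{sec:remarks} lists open problems.

\section{Histories}\label{sec:histories}

A \emph{history} is a rooted tree in which each node $v$ has a set $X_v$ of items and a non-negative integer \emph{quota} $d_v$. The sets $X_v$ are disjoint. Every node counts as its own ancestor.

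A history is executed bottom-up. The \emph{pool} of $v$ consists of $X_v$ and the items passed up by the children of $v$. Node $v$ deletes the $d_v$ smallest items of its pool, or all of them if there are fewer, and passes up the rest. The items passed up by the root \emph{survive}. To \emph{evaluate} a history is to determine its survivors. A sequence of insertions, melds, and minimum deletions that builds one heap is a history with one node per operation.

For a set $S$ of items, define
\[
\IN_v(S)=|X_v\cap S|+\sum_{u\text{ child of }v}\OUT_u(S),\qquad
\OUT_v(S)=\max\{\IN_v(S)-d_v,\,0\}.
\]
Node $v$ is \emph{full for $S$} if $\IN_v(S)\ge d_v$. A node that is full for $S$ is full for every superset of $S$.

A \emph{prefix} is a set that contains, with each of its items, all smaller items. We denote by $S_x$ the prefix of items smaller than $x$. Nodes delete small items first. Hence, if $S$ is a prefix, $\IN_v(S)$ counts the items of $S$ in the pool of $v$, and $\OUT_v(S)$ counts those that $v$ passes up. In particular, the values of $\OUT$ at the root, taken over all prefixes, determine the survivors.

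\begin{lemma}\label{lem:full}
An item $x\in X_v$ survives if and only if every ancestor of $v$ is full for $S_x$.
\end{lemma}
\begin{proof}
If $x$ reaches the pool of $u$, that pool has exactly $\IN_u(S_x)$ smaller items. Thus $u$ passes $x$ up exactly when $\IN_u(S_x)\ge d_u$.
\end{proof}

To \emph{absorb} a set $C$ of items is to discard it and to subtract $\min\{d_v,\IN_v(C)\}$ from each quota $d_v$. Given the numbers $|X_v\cap C|$, this takes $O(1)$ time per node.

\begin{lemma}\label{lem:basic}
Every history has the following properties.
\begin{enumerate}
\item[(a)] If $x\in X_v$ survives, so does every larger item of $X_v$.
\item[(b)] A survivor remains a survivor if items are added, or if keys of other items are decreased.
\item[(c)] Discarding survivors does not change which node deletes which item.
\item[(d)] Absorbing $C$ has the same effect on the other items as decreasing the keys in $C$ below all other keys. If $C$ contains no survivor, absorbing it does not change the set of survivors.
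\end{enumerate}
\end{lemma}
\begin{proof}
Parts (a) and (b) follow from Lemma~\ref{lem:full}. Part (c) holds because a survivor is never among the items that a node deletes from its pool. For (d), after the key decreases $C$ is a prefix, so its items use exactly $\min\{d_v,\IN_v(C)\}$ of the deletions at $v$. If $C$ contains no survivor, all the old survivors still survive, by (b). There are no new ones, since the number of survivors does not depend on the keys.
\end{proof}

\section{Evaluating a History}\label{sec:evaluate}

We alternate two reductions. The first makes the number of nodes much smaller than the number of items. The second exploits this to settle the fate of most items.

A history is \emph{normal} if each node has at most two children and at most one item. By adding nodes of quota zero, we can turn a history with $P$ nodes and $N$ items into a normal one with at most $N+2P$ nodes, in linear time.

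The first reduction partitions the tree into small clusters, as Frederickson does \cite{Fre85}, and replaces each cluster by two nodes. It allows for some \emph{protected} nodes, which we need only in Section~\ref{sec:sorted}.

\begin{lemma}\label{lem:compress}
Let $c$ be a positive constant. Suppose a history has $n$ nodes, each with at most two children. Suppose $s$ nodes are protected and every other node has at most one item. In $O(n)$ time we can build a history with at most $10(n/c+s)+2$ nodes that has the same survivors. Its items are among the original ones, the protected nodes keep their sets, and every other set is sorted.
\end{lemma}
\begin{proof}
We choose \emph{special} nodes bottom-up. Let $K(v)$ consist of $v$ and the nodes reachable downward from $v$ without entering a special node. We make $v$ special if it is protected, if $|K(v)|>c$, or if at least two special nodes are children of nodes in $K(v)$.

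The sets $K(v)$ of special nodes $v$ are disjoint, so at most $s+n/c$ nodes are special for one of the first two reasons. In the forest that the ancestor relation induces on the special nodes, every other special node has at least two children. Thus there are $z\le 2(s+n/c)$ special nodes. Removing them leaves at most $2z+1$ components. Each component has at most $c$ nodes and at most one special node attached below it.

Consider a component $K$. If it has a special node $w$ below it, its \emph{spine} is the path from the parent of $w$ to the top of $K$. Otherwise its spine is empty. Execute $K$ by itself, with nothing arriving from $w$. Items deleted off the spine are deleted in the whole history too, and they affect nothing else, so we drop them. Let $A$ be the set of items deleted on the spine, $Z$ the set passed up by the top of $K$, and $\delta$ the sum of the quotas on the spine. Replace $K$ by two nodes. The lower one has set $A$, quota $\delta$, and child $w$ if $w$ exists. Its parent has set $Z$ and quota zero. Sort $A$ and $Z$. All this takes $O(|K|)$ time, since $c$ is constant. The new history has at most $z+2(2z+1)$ nodes.

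It remains to show that the survivors are unchanged. This is clear if the spine is empty. Otherwise fix a prefix $S$, and let $y\ge0$ be the number of items of $S$ arriving from $w$. Each spine node transforms the count arriving along the spine by a function of the form $y\mapsto\max\{y+\alpha,0\}$. The composition of these functions has the form $y\mapsto\max\{y+\alpha,\beta\}$, where now
\[
\alpha=|A\cap S|+|Z\cap S|-\delta .
\]
Its value at $y=0$ is $|Z\cap S|$. Hence for $y\ge 0$ its value is
\[
\max\{y+\alpha,\,|Z\cap S|\}=\max\{y+|A\cap S|-\delta,\,0\}+|Z\cap S| ,
\]
which is the count passed up by the two new nodes. Thus $\OUT(S)$ at the root is unchanged for every prefix $S$.
\end{proof}

The second reduction samples each sorted set at regular intervals, as in selection from sorted arrays \cite{FJ82}. Given a history $\mathcal H$ with sorted sets and a positive integer $q$, we define two \emph{coarse} histories on the same tree. Positions are counted from the smallest item.
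\begin{itemize}
\item In $\mathcal H^-$, node $v$ has the items of $X_v$ in positions $1,q+1,2q+1,\dots$ and quota $\lfloor d_v/q\rfloor$.
\item In $\mathcal H^+$, node $v$ has the items of $X_v$ in positions $q,2q,3q,\dots$ and quota $\lceil d_v/q\rceil$.
\end{itemize}

\begin{lemma}\label{lem:sample}
Let $\mathcal H$ have $P$ nodes and $B$ survivors. Let $a_v$ and $b_v$ be the numbers of items of $X_v$ deleted in $\mathcal H^-$ and in $\mathcal H^+$, respectively.
\begin{enumerate}
\item[(a)] $\mathcal H$ deletes at least $q(a_v-1)$ and at most $q(b_v+1)$ items of $X_v$.
\item[(b)] $\sum_v\bigl(q(b_v+1)-q(a_v-1)\bigr)\le 8qP$.
\item[(c)] $\mathcal H^-$ has at most $B/q+2P$ survivors. If we remove the $\max\{q(a_v-1),0\}$ smallest items from each $X_v$, at most $B+3qP$ items remain.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ be a prefix. Each node has at least $|X_v\cap S|/q$ items of $S$ in $\mathcal H^-$, and its quota there is at most $d_v/q$. By induction up the tree, $q\cdot\IN^-_v(S)\ge\IN_v(S)$. Hence a node that is full for $S$ in $\mathcal H$ is full for $S$ in $\mathcal H^-$. By Lemma~\ref{lem:full}, an item deleted in $\mathcal H^-$ is deleted in $\mathcal H$. With all inequalities reversed, the same argument shows that a survivor of $\mathcal H^+$ survives in $\mathcal H$. Part (a) now follows from Lemma~\ref{lem:basic}(a).

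The number of survivors of a history is a function of the $2P$ numbers $|X_v|$ and $d_v$, given by the recurrence for $\OUT$. Multiplying all these numbers by $q$ multiplies the function by $q$. Changing one of them changes the function by at most the same amount. Multiplying the numbers of a coarse history by $q$ brings each within $q$ of its value in $\mathcal H$. Hence $q$ times the number of coarse survivors is within $2qP$ of $B$. Also, $q$ times the number of coarse items is within $qP$ of the number of items of $\mathcal H$.

It follows that $q\sum a_v$ and $q\sum b_v$ are both within $3qP$ of the number of items deleted in $\mathcal H$. This gives (b). For (c), the number of items remaining at $v$ is at most $q$ times the number of survivors of $\mathcal H^-$ that come from $v$, plus $q$.
\end{proof}

After evaluating both coarse histories, we discard the items of each $X_v$ beyond position $q(b_v+1)$ and absorb those up to position $q(a_v-1)$. We call the result the \emph{residual} history. It has at most $8qP$ items. By Lemma~\ref{lem:basic}, each of them has the same fate as in $\mathcal H$.

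\begin{theorem}\label{thm:linear}
A history with $P$ nodes and $N$ items can be evaluated in $O(P+N)$ time.
\end{theorem}
\begin{proof}
Make the history normal, and let $n$ be its number of nodes. If $n<600$, execute it directly. Otherwise apply Lemma~\ref{lem:compress} with $c=3000$ and no protected nodes. The result has $P'\le n/300+2$ nodes, at most $n$ items, and sorted sets. With $q=8$, recursively evaluate its two coarse histories and then its residual history.

When made normal, each coarse history has at most $n/8+3P'$ nodes, and the residual history has at most $66P'$. The three subproblems thus have total size at most
\[
n/4+72P'\le 0.49n+144\le 3n/4 .
\]
The time spent outside the recursive calls is $O(n)$, and so the total time is $O(n)$.
\end{proof}

\section{Silent Fibonacci Heaps}\label{sec:heap}

We represent a heap by a history whose item sets are stored as heap-ordered trees. For these trees we use the simple Fibonacci heaps of Kaplan, Tarjan, and Zwick \cite{KTZ14}. We rely on both features that distinguish them from the original version. Any two trees can be linked, and a key decrease makes only one cut.

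In a simple Fibonacci heap each item has a rank, initially 0, and a mark, initially off. A \emph{na\"ive link} of two roots makes the larger a child of the smaller. A \emph{fair link} does the same for two roots of equal rank, and adds one to the rank of the smaller. A \emph{cut} of a non-root $x$ detaches $x$ together with its descendants. It also walks up from the old parent of $x$. At each item visited it reduces the rank by one if the rank is positive, and it flips the mark. It stops after the first item that was unmarked, treating the root as unmarked. We give roots null parents, so a cut needs only a pointer to $x$.

Let $\phi$ be the golden ratio. The following facts hold for any forest built from single items by links, cuts, and removals of roots. They are proved in \cite[Section 3]{KTZ14}. The statement about children is part of the proof of Lemma~3.2 there.
\begin{description}
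\item[(F1)] An item of rank $r$ has at least $\phi^r$ descendants, counting itself. It has distinct children $y_1,\dots,y_r$ such that $y_i$ has at least $\phi^{r-i-1}$ descendants.
\item[(F2)] Let $\Phi$ be the sum over all items of the number of children minus the rank, plus the number of roots, plus twice the number of marked items. Every term is non-negative. A na\"ive link does not change $\Phi$, and a fair link reduces it by one. A cut that visits $j$ items increases $\Phi$ by at most $4-j$.
\end{description}

In the history that represents a heap $H$, each set $X_v$ is either empty or stored as one tree. Node $v$ and the root of this tree point to each other. We maintain the following invariant. \emph{The survivors of the history are the items of $H$, and the other items of the history are those removed by deletions not yet settled by an observation.} We also keep with $H$ a list of settled but unreported deletions.

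The updates compare no keys. A \op{make-heap} creates a history with one empty node. Each other update adds a new root to the history, with quota zero and no items except as stated below.

An \op{insert} gives the new root a one-item tree. A \op{meld} makes the roots of the two histories children of the new root, and catenates the two lists. A \op{delete-min} gives the new root quota one. To do a \op{decrease-key} of $x$, we cut $x$ if it is not the root of its tree, and otherwise we take its whole tree away from its history node. We then change the key of $x$ and give the tree rooted at $x$ to the new root of the history. A \op{delete} is a \op{decrease-key} to $-\infty$ followed by a \op{delete-min}.

Only \op{decrease-key} needs justification. Item $x$ is a survivor. Its descendants are larger items of the same set $X_v$, so they are survivors too, by Lemma~\ref{lem:basic}(a). Taking them all out of $X_v$ changes no deletion, by Lemma~\ref{lem:basic}(c). Thus the invariant is preserved.

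An observation begins by \emph{settling} the heap. Let $t$ be the sum of the quotas in its history. If $t=0$, we do only the last of the following steps.
\begin{enumerate}
\item Evaluate the history with only the roots of the trees as items. Call a tree \emph{touched} if its root is deleted. At most $t$ trees are touched.
\item Find a set of \emph{exposed} items in the touched trees, as described below.
\item Evaluate the history with only the exposed items. Add the deleted ones to the list of unreported deletions.
\item Remove the exposed items from their trees, top-down. Make each exposed survivor an unmarked one-item tree of rank 0. Do fair links among these trees and the orphaned subtrees until their ranks are distinct.
\item Combine all remaining trees by na\"ive links. Replace the history by a single node holding the resulting tree.
\end{enumerate}
A \op{find-min} then returns the root of the tree. A \op{report} returns the list and empties it.

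Step 2 adapts the method of Kaplan, Kozma, Zamir, and Zwick \cite{KKZZ19} for selection from a heap-ordered tree. It uses \emph{soft heaps} \cite{Cha00,KTZ13}. For any fixed $\epsilon>0$, these support creation, insertion, melding, and minimum deletion in $O(1)$ amortized time. They may raise keys, and an item whose key has been raised is \emph{corrupt}. A deletion removes and returns an item of minimum current key. At any time, the number of corrupt items in the heaps is at most $\epsilon$ times the number of insertions so far. Each operation can list the items it corrupts within the same amortized bound \cite{KKZZ19}. We take $\epsilon=1/6$.

When we expose an item, we arrange its children in a binary heap, in time linear in their number. The \emph{successors} of the item are the top of this binary heap and its own two children in the binary heap of its siblings, insofar as these exist. The successor relation makes each touched tree into a heap-ordered ternary tree, which we build only as far as needed.

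We process the history bottom-up, with one soft heap per node. At node $v$ we meld the soft heaps of the children of $v$, insert the root of the tree of $v$ if that tree is touched, and do $d_v$ deletions. Whenever an item that is not yet exposed is deleted or becomes corrupt, we expose it and insert its successors into the same soft heap. We finish all such exposures before going on. The raised keys are used only within this step.

\section{Analysis of Silent Fibonacci Heaps}\label{sec:analysis}

Consider a settling with $t\ge1$, and let $n$ be the number of survivors. An item is inserted into a soft heap only after all its ancestors in its ternary tree have been exposed. These include its parent in its original tree. Thus the parent of an exposed item is exposed, as Step 4 requires.

\begin{lemma}\label{lem:few}
At most $3t$ items are exposed.
\end{lemma}
\begin{proof}
Suppose $z$ items have been exposed so far. Then there have been at most $t+3z$ insertions. Every exposed item has either been deleted from a soft heap or is corrupt and still in one. Hence $z\le t+(t+3z)/6$, which gives $z\le 7t/3$.
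\end{proof}

The next lemma extends to melds and to trees of items an argument of \cite{BGK26} about uncorrupted items.

\begin{lemma}\label{lem:safe}
Every item that is not exposed survives.
\end{lemma}
\begin{proof}
The root of an untouched tree survives by Lemma~\ref{lem:basic}(b), and the rest of that tree survives by Lemma~\ref{lem:basic}(a). By Lemma~\ref{lem:basic}(c) we may ignore the untouched trees.

Let $x\in X_v$ be an item of a touched tree that is never exposed. Call an item \emph{hidden} if it has not yet been inserted into a soft heap. Call it \emph{small} if it is not $x$ and its current key is at most that of $x$. Every small item is in $S_x$. While node $u$ is being processed, let the \emph{load} be the number of small items that are in the soft heap of $u$ or are hidden in trees of descendants of $u$. Exposures do not change the load, and corruptions can only reduce it.

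We claim that the load is at most $\IN_u(S_x)$ before the deletions at $u$ and at most $\OUT_u(S_x)$ after them. The first bound follows from the second bound for the children of $u$. For the second, note that a hidden item has an ancestor in its ternary tree that is in the soft heap and is not exposed. This ancestor is not corrupt, and it is smaller than the hidden item. So if the load is positive, the soft heap contains an item whose current key is at most that of $x$. The next deletion removes such an item. It cannot remove $x$, which is never exposed, so it reduces the load. This proves the claim.

Now let $u$ be an ancestor of $v$. At each deletion at $u$, the soft heap contains either $x$ or a smaller item, uncorrupted. Hence each of these $d_u$ deletions removes a small item. The load before them was therefore at least $d_u$, and so $\IN_u(S_x)\ge d_u$. By Lemma~\ref{lem:full}, $x$ survives.
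\end{proof}

By Lemmas~\ref{lem:safe} and~\ref{lem:basic}(c), Step 3 finds exactly the deleted items. Settling is therefore correct. To bound its time we use an estimate like the one Sandlund and Zhang \cite{SZ22} use for the original Fibonacci heap.

\begin{lemma}\label{lem:ranks}
The sum $R$ of the ranks of the exposed items is $O(t\log(n/t))$.
\end{lemma}
\begin{proof}
Let $y$ be an exposed item with rank $r_y$ and with $e_y$ exposed children. If $r_y>e_y$, one of the children $y_1,\dots,y_{e_y+1}$ given by (F1) is not exposed. Let $s_y$ be the number of its descendants. If $r_y\le e_y$, let $s_y=1$. In both cases $r_y\le e_y+2+\log_\phi s_y$.

The chosen subtrees are disjoint and contain no exposed items, so they consist of survivors. If $z$ items are exposed, then $\sum s_y\le n+z$ and $\sum e_y\le z$. By concavity, $R\le 3z+z\log_\phi(1+n/z)$. This bound increases with $z$, and $z\le 3t$.
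\end{proof}

\begin{theorem}\label{thm:heap}
Each update takes $O(1)$ amortized time. An observation that settles $t$ deletions in a heap of $n$ items takes $O(1)$ amortized time if $t=0$, and $O(t\log(n/t))$ otherwise.
\end{theorem}
\begin{proof}
As the potential we use a sufficiently large constant times the sum of $\Phi$ and the number of history nodes. It is initially zero and never negative. An update creates $O(1)$ history nodes and at most one item, and it does at most one cut. By (F2) its amortized time is $O(1)$. We charge the output of a \op{report} to the deletions.

Consider settling a heap whose history has $h$ nodes. If $t=0$, the time is $O(h)$, and the removal of $h-1$ history nodes pays for all but $O(1)$ of it. Suppose $t\ge1$. Let $z\le3t$ be the number of exposed items, $D$ their total number of children, and $L$ the number of fair links.

Steps 1 and 3 take $O(h+t)$ time by Theorem~\ref{thm:linear}, and Step 2 takes $O(h+t+D)$ time. By (F1), all ranks in Step 4 are $O(\log n)$. Using an array indexed by rank, Steps 4 and 5 take $O(h+t+D+L+\log n)$ time. Step 4 starts with at least $D-z$ orphaned subtrees and ends with $O(\log n)$ trees, so $D\le L+z+O(\log n)$. The total time is thus $O(h+t+L+\log n)$.

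Removing the exposed items reduces $\Phi$ by at least $D-R$, after which at most $D+z$ new roots each add one to it. The fair links reduce $\Phi$ by $L$, and the na\"ive links do not change it. So $\Phi$ increases by at most $R+z-L$, while the number of history nodes drops by $h-1$. The amortized time is $O(t+R+\log n)$. This is $O(t\log(n/t))$ by Lemma~\ref{lem:ranks}.
\end{proof}

\begin{corollary}\label{cor:total}
Starting with no heaps, a sequence of $N$ operations with $d$ deletions and $k$ observations takes $O(N+d\log k)$ time.
\end{corollary}
\begin{proof}
We may assume $d,k\ge1$. Let the observations settle $t_1,\dots,t_k$ deletions. The function $t\log_2(2+N/t)$ is concave and increasing, and $\sum t_i\le d$. Hence its sum over the $t_i$ is at most
\[
d\log_2(2+kN/d)\le d\log_2(2k)+d\log_2(1+N/d)=O(N+d\log k).
\]
\end{proof}

{\bf Remark:} The bound cannot be improved for $k\le d$, even without melds \cite{BGK26}. Insert $d$ items and delete them in $k$ nearly equal batches, doing a \op{report} after each batch. The reports have $2^{d\log_2k-O(d)}$ possible outcomes.

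\section{Sorted Inputs}\label{sec:sorted}

Suppose each set $X_v$ is given as a sorted array whose entries can be read in $O(1)$ time. By Lemma~\ref{lem:basic}(a), we can describe the survivors by giving their number in each array. We show how to find these numbers without reading most of the items. The total number $B$ of survivors is known in advance, since it depends only on the array lengths and the quotas. The arrays of a coarse history need not be built, because a starting position and a stride specify each of them.

\begin{lemma}\label{lem:lazy}
A history with $P$ nodes, sorted arrays, and $B$ survivors can be evaluated in $O(P+B)$ time.
\end{lemma}
\begin{proof}
Let $\mu=P+B$ and $c=3000$. If $\mu<24$, absorb all but the $B$ largest items of each array and execute the history directly. Otherwise proceed as follows.

Call the $c$ largest items of each array \emph{explicit}. Form a trial history by absorbing all other items, and evaluate it in $O(P)$ time by Theorem~\ref{thm:linear}. By Lemma~\ref{lem:basic}(b,d), an explicit item deleted in the trial is deleted in the given history, and at most $B$ explicit items survive the trial. In the given history, absorb each item deleted in the trial together with all smaller items of its array.

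Call a node \emph{long} if it still has more than $c$ items. All $c$ of its explicit items survived the trial, so there are at most $B/c$ long nodes. All remaining items of the other nodes survived the trial, so there are at most $B$ of them.

Make the history normal, except that long nodes keep their arrays. It now has at most $B+2P$ nodes. Apply Lemma~\ref{lem:compress} with the long nodes protected. The result $\mathcal H$ has sorted arrays, $B$ survivors, and $P'\le20\mu/c+2$ nodes.

Evaluate $\mathcal H^-$ recursively, with $q=8$. By Lemma~\ref{lem:sample}(c), its number of nodes plus its number of survivors is at most
\[
B/8+3P'\le\mu/4+6\le\mu/2 .
\]
Absorb the items of $\mathcal H$ that Lemma~\ref{lem:sample}(a) now shows to be deleted. At most $B+24P'=O(\mu)$ items remain, and we finish by Theorem~\ref{thm:linear}. The time outside the one recursive call is $O(\mu)$, and so the total time is $O(\mu)$.
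\end{proof}

\begin{theorem}\label{thm:sorted}
A history with $P$ nodes, sorted arrays, and $B$ survivors can be evaluated in $O(P\log(B/P))$ time.
\end{theorem}
\begin{proof}
If $B\le P$, apply Lemma~\ref{lem:lazy}. Otherwise let $q=\lceil B/P\rceil$. Then $\mathcal H^-$ has at most $3P$ survivors, so Lemma~\ref{lem:lazy} evaluates it in $O(P)$ time. Absorbing the items thereby shown to be deleted leaves at most $B+3qP\le7B$ items.

While the number $N$ of items exceeds $32P$, let $q=\lfloor N/(16P)\rfloor$ and replace the history by its residual history. Both coarse histories have $O(P)$ items, so this takes $O(P)$ time by Theorem~\ref{thm:linear}. It leaves at most $8qP\le N/2$ items. After $O(\log(B/P))$ rounds we have $N\le32P$, and we apply Theorem~\ref{thm:linear} once more.
\end{proof}

\section{Applications}\label{sec:applications}

A family of sets is \emph{laminar} if any two of its sets are disjoint or nested. We assume that it is given as a tree whose root is the ground set. Suppose each set $A$ has a capacity $u_A$. The sets $I$ with $|I\cap A|\le u_A$ for all $A$ are the independent sets of a \emph{laminar matroid}.

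\begin{corollary}\label{cor:laminar}
A maximum-weight basis of a laminar matroid can be found in linear time.
\end{corollary}
\begin{proof}
Use the tree as a history. Put each element at the smallest set containing it, with its weight as its key. Choose the quotas bottom-up so that $A$ deletes just enough items to pass up at most $u_A$. The survivors are independent.

For any $j$, call the $j$ heaviest elements heavy. The number of heavy elements passed up by $A$ is the smaller of $u_A$ and the number in its pool. By induction, this is the largest number of heavy elements of $A$ that obey the capacities of $A$ and its descendants. So for every $j$ the survivors include as many of the $j$ heaviest elements as any independent set does. They therefore form a maximum-weight basis.
\end{proof}

In the \emph{tree-constrained resource allocation problem} we are given convex functions $c_1,\dots,c_n$, each computable in $O(1)$ time, a budget $B$, and a laminar family of subsets of $\{1,\dots,n\}$ with capacities. We must minimize $\sum c_i(x_i)$ over non-negative integers $x_i$, subject to $\sum x_i=B$ and $\sum_{i\in A}x_i\le u_A$ for each set $A$.

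\begin{corollary}\label{cor:allocation}
The tree-constrained resource allocation problem can be solved in $O(n\log(B/n))$ time.
\end{corollary}
\begin{proof}
Give variable $i$ a leaf with items $(i,1),\dots,(i,B)$, where $(i,j)$ has weight $c_i(j-1)-c_i(j)$. By convexity the weights do not increase with $j$, and we break ties so that they decrease. Give the root capacity $B$. Build the history of Corollary~\ref{cor:laminar}, which has $O(n)$ nodes. If the problem is feasible, it has $B$ survivors. Those of variable $i$ are $(i,1),\dots,(i,x_i)$ for some $x_i$, and their total weight is $c_i(0)-c_i(x_i)$. Every feasible allocation corresponds in this way to a basis, so these $x_i$ are optimal. Apply Theorem~\ref{thm:sorted}.
\end{proof}

In \emph{$L_1$ isotonic regression} on a rooted tree we are given a number $y_v$ at each node. We must minimize $\sum|f_v-y_v|$, subject to each $f_v$ being at least the value of $f$ at the parent of $v$. The best bound we know of is $O(n\log n)$ \cite{Sto13}.

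\begin{corollary}\label{cor:isotonic}
Unweighted $L_1$ isotonic regression on an $n$-node tree takes $O(n)$ time.
\end{corollary}
\begin{proof}
We use the standard dynamic program, which Rote \cite{Rot19} describes for paths. Let $G_v(z)$ be the least cost of the subtree of $v$ when $f_v=z$, and let $F_v(z)=\min_{z'\ge z}G_v(z')$. Then $G_v(z)$ is $|z-y_v|$ plus the sum of $F_u(z)$ over the children $u$ of $v$.

By induction, $F_v$ has slope $0$ far to the left, $G_v$ has slope $-1$ far to the left, and both slopes rise by one at each point of a multiset of breakpoints. The breakpoints of $G_v$ are two copies of $y_v$ and those of the functions $F_u$. The smallest one, $p_v$, minimizes $G_v$, and the others are the breakpoints of $F_v$. Thus $p_v$ is the key deleted by $v$ in the history in which every node has quota one and two items with key $y_v$. An optimal solution is $f_v=\max p_u$, taken over the ancestors $u$ of $v$.

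Evaluate this history and discard its survivors. Cut the edge above each node that now passes up nothing, splitting the tree into pieces. The nodes of a piece delete exactly the items of that piece. The largest of these items can be deleted only by a node that empties its pool, which must be the top of the piece. Hence $f_v$ is the largest key in the pieces that meet the path from $v$ to the root. One top-down pass computes all the $f_v$.
\end{proof}

\section{Remarks}\label{sec:remarks}

We have shown that every update of a Fibonacci heap, deletions included, can be done in constant amortized time. What remains is a cost for observations, and it matches the information they return. We have made no attempt to reduce the constant factors, which in Theorem~\ref{thm:linear} are large.

We leave two problems open. The first is the one mentioned in the introduction. Suppose \op{decrease-key} may be applied to an item that has been silently deleted, in which case it does nothing. Can a sequence of such operations still be evaluated in linear time? Whether the decreased item exists then depends on keys elsewhere in the history, and Lemma~\ref{lem:compress} no longer applies. The second is to allow items of arbitrary mass and deletions of arbitrary amounts of mass. This would extend Corollary~\ref{cor:isotonic} to weighted data. Our proof of Lemma~\ref{lem:sample} uses in an essential way that all items have the same mass.

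\end{document}
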